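\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{prob}{Problem}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\a}{\alpha}
\newcommand{\la}{\lambda}

\begin{document}

\title[Mrs.\ Gerber's lemma for depolarizing channels]{From Lieb's concavity theorem to Mrs.\ Gerber's lemma for depolarizing channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
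\subjclass[2020]{Primary 81P45, 15A45; Secondary 47A64, 94A17}
\keywords{Depolarizing channel, strong data processing, tensorization, modified logarithmic Sobolev inequality, joint convexity}

\begin{abstract}
We prove that the relative entropy contraction coefficient of the depolarizing channel, taken at the maximally mixed state, tensorizes exactly in every dimension and with an arbitrary second channel. In particular, the modified logarithmic Sobolev constant of $n$ depolarized qudits does not depend on $n$. We also prove the corresponding nonlinear statement, Mrs.\ Gerber's lemma for qudits, and a version for sandwiched divergences of order $\a>1$. Along the way we find the exact entropy decay rate of the semigroup generated by $E-\id$, for every trace preserving conditional expectation $E$ on a matrix algebra. The second channel is removed by a monotonicity theorem for a three-variable trace function, which a variational method reduces to the theorems of Lieb and Ando. What remains is reduced to an eigenvalue inequality for a single Hermitian matrix.
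\end{abstract}

\maketitle

\section{Introduction}

The depolarizing channel on $d\times d$ matrices,
\begin{equation}\label{eq:dep}
\Delta_\la(X)=\la X+(1-\la)\Tr(X)\,\pi_d,\qquad \pi_d=\frac Id,\quad -\frac1{d^2-1}\le\la\le1,
\end{equation}
is the basic model of noise on a qudit. How much entropy must it produce when it acts on each of $n$ possibly entangled qudits? For classical bits the answer is \emph{Mrs.\ Gerber's lemma} of Wyner and Ziv \cite{WZ73}, extended to larger alphabets in \cite{WW75}: among inputs of a given entropy, those with independent letters asymptotically minimize the output entropy. King's additivity theorem \cite{Kin03} answers the quantum question when the input entropy is unconstrained.

The linear form of the question concerns contraction coefficients. For states $\rho$ and $\tau>0$, let $H_1(\rho\|\tau)=D(\rho\|\tau)=\Tr\rho(\log\rho-\log\tau)$, and for $\a>1$ let
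\[
H_\a(\rho\|\tau)=\frac{\Tr\big(\tau^{\frac{1-\a}{2\a}}\rho\,\tau^{\frac{1-\a}{2\a}}\big)^\a-1}{\a(\a-1)} .
\]
The trace here is the one defining the sandwiched R\'enyi divergence \cite{MDSFT13,WWY14}. For a channel $\Phi$ put
\[
\eta_\a(\Phi,\tau)=\sup_{\rho\ne\tau}\frac{H_\a(\Phi(\rho)\|\Phi(\tau))}{H_\a(\rho\|\tau)} .
\]
Classically, for $1\le\a\le2$, the coefficient of a product is the largest of the coefficients of its factors \cite{Rag16}. Quantum versions of this property have been sought in \cite{KT13,MFW16,CLu19,BDR20,HRF22}, where the depolarizing channel is the standard test case. This leads to two problems.

\begin{prob}\label{prob:lin}
Is $\eta_1(\Delta_\la^{\otimes n},\pi_d^{\otimes n})=\eta_1(\Delta_\la,\pi_d)$ for all $n$? In particular, is the modified logarithmic Sobolev constant of the $n$-fold depolarizing semigroup independent of $n$?
\end{prob}

\begin{prob}\label{prob:mgl}
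Does Mrs.\ Gerber's lemma hold for $\Delta_\la^{\otimes n}$?
\end{prob}

For qubits the answers are positive, the second by recent work of Beigi and Mehrabi \cite{BM26}. For $d\ge3$, as far as we know, only non-sharp bounds were available; see Proposition \ref{prop:known}. We solve both problems in all dimensions.

The constants come from one family of states. For an integer $k\ge2$ and $-\frac1{k-1}\le\gamma\le1$, let $\xi_{k,\gamma}=\gamma|1\rangle\langle1|+(1-\gamma)\pi_k$ and $\chi_{k,\a}(\gamma)=H_\a(\xi_{k,\gamma}\|\pi_k)$. Set
\[
\eta_{k,\a}(\la)=\sup_{0<\gamma\le1}\frac{\chi_{k,\a}(\la\gamma)}{\chi_{k,\a}(\gamma)},\qquad
\Gamma_k(\la,c)=\max_{0\le\gamma\le1}\big\{\chi_{k,1}(\la\gamma)-c\,\chi_{k,1}(\gamma)\big\}.
\]
Note that $\Delta_\la(\xi_{d,\gamma})=\xi_{d,\la\gamma}$.

\begin{thm}\label{thm:lin}
Let $d\ge2$, let $\la$ be as in \eqref{eq:dep}, let $\Phi$ be a channel, and let $\tau>0$ be a state on its input. Suppose that either
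\begin{enumerate}
\item $1\le\a\le\frac32$; or
\item $1\le\a<2$, $\Phi$ is unital and $\tau$ is maximally mixed.
\end{enumerate}
Then
\[
\eta_\a(\Delta_\la\otimes\Phi,\pi_d\otimes\tau)=\max\{\eta_{d,\a}(\la),\ \eta_\a(\Phi,\tau)\}.
\]
In particular, $\eta_\a(\Delta_\la^{\otimes n},\pi_d^{\otimes n})=\eta_{d,\a}(\la)$ for all $n\ge1$ and $1\le\a<2$.
\end{thm}

For $\a=1$ more is true. Given $c\ge0$ and positive definite states $\tau$ and $\omega$ on the input and the output of $\Phi$, define
\[
\Lambda_c(\Phi;\tau,\omega)=\max_\rho\big\{D(\Phi(\rho)\|\omega)-c\,D(\rho\|\tau)\big\}.
\]

\begin{thm}\label{thm:mgl}
For $d\ge2$, $\la$ as in \eqref{eq:dep}, and all $\Phi,\tau,\omega,c$ as above,
\[
\Lambda_c(\Delta_\la\otimes\Phi;\pi_d\otimes\tau,\pi_d\otimes\omega)=\Gamma_d(\la,c)+\Lambda_c(\Phi;\tau,\omega).
\]
Consequently, let $g$ be the lower convex envelope of the function on $[0,\log d]$ given by $S(\xi_{d,\gamma})\mapsto S(\xi_{d,\la\gamma})$, $0\le\gamma\le1$. Then every state $\rho$ of $n$ qudits satisfies
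\begin{equation}\label{eq:mgl}
\frac1nS\big(\Delta_\la^{\otimes n}(\rho)\big)\ge g\Big(\frac1nS(\rho)\Big),
\end{equation}
and product states approach every point of the graph of $g$ as $n\to\infty$.
\end{thm}

Both theorems rest on a sharp inequality for conditional expectations, Theorem \ref{thm:ce}. That inequality also determines the decay in the presence of a noiseless reference system. Write $D_2$ for the binary relative entropy and put
\[
\kappa_k=1+\inf_{1/k<x<1}\frac{D_2(1/k\,\|\,x)}{D_2(x\,\|\,1/k)} .
\]

\begin{cor}\label{cor:rate}
In each case below, consider the largest $\kappa$ for which the inequality holds for all states $\rho$ and all $t\ge0$.
\begin{enumerate}
\item For $D(\Delta_{e^{-t}}^{\otimes n}(\rho)\|\pi_d^{\otimes n})\le e^{-\kappa t}D(\rho\|\pi_d^{\otimes n})$ it is $\kappa_d$, for every $n$.
\item For $D(e^{t(E-\id)}\rho\|E\rho)\le e^{-\kappa t}D(\rho\|E\rho)$, where $E$ is a trace preserving conditional expectation of index $k\ge2$ on a matrix algebra, it is $\kappa_k$.
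\end{enumerate}
In this normalization, the complete modified logarithmic Sobolev constant of the depolarizing semigroup is therefore $\kappa_{d^2}$.
\end{cor}

One step of our proof resembles the variational method of Zhang \cite{Zha20}, which goes back to Carlen and Lieb \cite{CL08}. There one writes a trace function of several matrices as an extremum over an auxiliary matrix, so that its variables are separated, and treats the pieces by the theorems of Lieb \cite{Lie73} and Ando \cite{And79}. We apply a classical variational formula to the \emph{Hessian} of the sandwiched trace function. The result, Theorem \ref{thm:key}, is a data processing inequality in three variables, and it removes $\Phi$ from the problem. At $\a=1$ it is the usual data processing inequality, so its new content concerns $\a>1$.

One is then left with two non-commuting matrices, $B=EX$ and $N=X-EX$. They are separated by an auxiliary matrix, $Z=(B+t)^{-1/2}$. The matrix $ZNZ$ still lies in the kernel of $E$, and a short variational argument constrains its spectrum. Integration over $t$ turns this into a constraint on the tracial joint spectral measure \cite{Hei25} of $B$ and $N$. This constraint is what lets us pass from qubits to qudits.

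Section \ref{sec:back} reviews earlier results and the tools we borrow. Section \ref{sec:proofs} contains the proofs.

Throughout, $M_m$ is the algebra of complex $m\times m$ matrices with inner product $\langle X,Y\rangle=\Tr X^*Y$. Left and right multiplication by $X$ are denoted by $L_X$ and $R_X$, and $X_+$ is the positive part of a Hermitian matrix $X$. A channel is a completely positive trace preserving map. We write $S(\rho)=-\Tr\rho\log\rho$, with natural logarithms.

We may and do assume that channels send positive definite matrices to positive definite matrices. In Theorem \ref{thm:lin} this is arranged by shrinking the output space. In Theorem \ref{thm:mgl} the general case follows by perturbing $\Phi$. All our inequalities are continuous in the input state, so it is enough to prove them for positive definite inputs.

\section{Background}\label{sec:back}

Let $\kappa(d,n)$ be the optimal rate in Corollary \ref{cor:rate}(1). Up to normalization, this is the modified logarithmic Sobolev constant of the product semigroup \cite{KT13}. The analogous rate for $H_\a$ is the constant in the quantum Beckner inequality \cite{LL23}. The closest earlier results are the following; none of them is used in our proofs.

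\begin{prop}\label{prop:known}\leavevmode
\begin{enumerate}
\item $\kappa(d,1)=\kappa_d$, and $\kappa(d,n)\ge1$ for all $n$ \cite{MFW16}; see also \cite{BDR20}.
\item $\kappa(2,n)=2$ for all $n$, by qubit hypercontractivity \cite{MO10,KT13,Kin14}.
\item $\kappa(d,n)\ge\frac{2}{3\log2}\cdot\frac{4(1-2/d)}{\log(d-1)}$ for $d\ge3$ and all $n$, by letting $p\to1$ in the hypercontractive estimate of \cite{DGOYZ26}.
\end{enumerate}
\end{prop}

The bound in (3) passes through the quadratic logarithmic Sobolev inequality and tends to $0$ as $d\to\infty$. For $d=3$ it is about $1.85$. Even without its first factor it would be about $1.92$, whereas $\kappa_3\approx1.96$. Another standard route to tensorization is a \emph{complete} inequality, that is, one which allows a reference system. This route also loses: already for a qubit the complete constant is smaller than the ordinary one \cite{GR22}.

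We shall use complete inequalities only for conditional expectations of small index. Up to unitary equivalence, a unital $*$-subalgebra of a matrix algebra has the form $\cN=\bigoplus_iM_{n_i}\otimes I_{m_i}$, acting on $\bigoplus_i\C^{n_i}\otimes\C^{m_i}$. The trace preserving conditional expectation onto $\cN$ and its \emph{index} are
\[
E(X)=\bigoplus_i\Tr_2(X_{ii})\otimes\pi_{m_i},\qquad k=\sum_im_i\min\{n_i,m_i\}.
\]
This is the index of Pimsner and Popa \cite{PP86}. The map $E$ is an orthogonal projection and an $\cN$-bimodule map. We need two elementary facts about $k$. First,
\begin{equation}\label{eq:rank}
\rank E(X)\le k\rank X\qquad\text{for }X\ge0 .
\end{equation}
For rank one this follows from the Schmidt decomposition, and in general from subadditivity of the rank. Second, let $v=\bigoplus_i\sqrt{m_ir_i/k}\,v_i$, where $v_i$ is a maximally entangled unit vector of Schmidt rank $r_i=\min\{n_i,m_i\}$. Then
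\begin{equation}\label{eq:flat}
E(vv^*)=\Pi/k,\quad\text{where $\Pi\in\cN$ is a projection of rank $k$ and $\Pi v=v$.}
\end{equation}
A pinching into $d$ blocks has index $d$. The map $\Delta_0\otimes\id_{M_m}$ has index $d\min\{d,m\}$.

Let $f_1(x)=x\log x$ and $f_\a(x)=x^\a/(\a(\a-1))$ for $\a>1$, so that $f_\a''(x)=x^{\a-2}$. For $X\ge0$ put
\[
\Ent_\a^E(X)=\Tr f_\a(X)-\Tr f_\a(EX).
\]
For a state $\rho$ we have $\Ent_1^E(\rho)=D(\rho\|E\rho)$. For $\rho,\sigma,\tau>0$ and $Z=\tau^{\frac{1-\a}{2\a}}$, define the Bregman divergence
\[
G_\a(\rho,\sigma;\tau)=\Tr\big[f_\a(Z\rho Z)-f_\a(Z\sigma Z)-f_\a'(Z\sigma Z)\,Z(\rho-\sigma)Z\big].
\]
Note that $G_1$ does not depend on $\tau$. If $\rho$ and $\tau$ are states and $\tau\in\cN$, then
\begin{equation}\label{eq:pyth}
H_\a(\rho\|\tau)-H_\a(E\rho\|\tau)=G_\a(\rho,E\rho;\tau)=\Ent^E_\a(Z\rho Z).
\end{equation}
Indeed, $Z$, $\log\tau$ and $f_\a'(Z(E\rho)Z)$ lie in $\cN$, and $\rho-E\rho$ is orthogonal to $\cN$.

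The last tool is King's decomposition of $\Delta_\la$ into dephasing channels \cite{Kin03}. We include a proof of the version we use.

\begin{prop}[King]\label{prop:king}
Let $\rho_A\in M_d$ be a state and let $\la$ be as in \eqref{eq:dep}. Then $\Delta_\la$ is an average of channels
\[
X\mapsto U\big(\la X+(1-\la)P(X)\big)U^*,
\]
where $U$ is unitary and $P$ is the pinching in an orthonormal basis with $P(\rho_A)=\pi_d$.
\end{prop}

\begin{proof}
Work in an eigenbasis of $\rho_A$. Let $P_0$ be the pinching in this basis and let $V=\operatorname{diag}(e^{2\pi ij/d})_j$. Since $P_0(X)=\frac1d\sum_{j=0}^{d-1}V^jXV^{-j}$, the map $\mu\,\id+(1-\mu)P_0$ is an average of unitary conjugations whenever $-\frac1{d-1}\le\mu\le1$. The same holds for the pinching in any other basis.

For $z$ in the $d$-torus, let $P_z$ be the pinching in the basis $\{d^{-1/2}V^jz\}_{j=0}^{d-1}$. Then $P_z(\rho_A)=\pi_d$. The Haar average of $P_z(X)$ has entries
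\[
\frac1d\sum_{j,l}X_{jl}\int z_a\bar z_jz_l\bar z_b\,dz=
\begin{cases}X_{ab}/d,&a\ne b,\\ (\Tr X)/d,&a=b.\end{cases}
\]
So $\Omega=\int(\la\,\id+(1-\la)P_z)\,dz$ agrees with $\Delta_\la$ on diagonal matrices and multiplies off-diagonal entries by $\la'=\la+(1-\la)/d>0$. Hence $\Delta_\la=(\mu\,\id+(1-\mu)P_0)\circ\Omega$ with $\mu=\la/\la'$. The range of $\la$ in \eqref{eq:dep} gives $-\frac1{d-1}\le\mu\le1$.
\end{proof}

\section{The proofs}\label{sec:proofs}

We start from two published results. The first concerns operator means. Each positive operator monotone function $\mathsf m$ on $(0,\infty)$ with $\mathsf m(1)=1$ defines the mean $P\,\mathsf m\,Q=P^{1/2}\mathsf m(P^{-1/2}QP^{-1/2})P^{1/2}$, extended to singular arguments by decreasing limits. For $\mathsf m(x)=x^s$ with $0\le s\le1$ we write $P\#_sQ$.

\begin{lem}\label{lem:means}\leavevmode
\begin{enumerate}
\item \textup{(Kubo--Ando \cite{KA80})} An operator mean is monotone in both arguments. For every linear map $T$ it satisfies
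\[
T(P\,\mathsf m\,Q)T^*\le(TPT^*)\,\mathsf m\,(TQT^*),
\]
with equality if $T$ is invertible.
\item \textup{(\cite{HK99,Fur08})} For $1\le a\le2$ the function $\mathsf m_a(x)=\frac{a-1}{a}\cdot\frac{x^a-1}{x^{a-1}-1}$ is operator monotone. Here $\mathsf m_1(x)=\frac{x-1}{\log x}$.
\end{enumerate}
\end{lem}

The second is the main theorem of Hein\"avaara \cite{Hei25}, applied to the functions $x\mapsto x_+^\beta$.

\begin{lem}\label{lem:hein}
For Hermitian matrices $B$ and $N$ there is a positive measure $\mu$ on $\R^2$ such that, for all $\beta>0$ and $x,y\in\R$,
\[
\Tr(xB+yN)_+^\beta=\beta(\beta+1)\int(xa+yb)_+^\beta\,d\mu(a,b).
\]
\end{lem}

Zhang's variational formula \cite[Theorem 3.3]{Zha20} states that, for invertible $X,Y$ and positive exponents with $\frac1{r_0}=\frac1{r_1}+\frac1{r_2}$,
\[
\Tr|XY|^{r_1}=\max_Z\Big\{\frac{r_1}{r_0}\Tr|XZ|^{r_0}-\frac{r_1}{r_2}\Tr|Y^{-1}Z|^{r_2}\Big\}.
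\]
We need a classical formula, which can be viewed as its rank-one form with $(r_0,r_1,r_2)=(1,2,2)$, on the Hilbert space $M_m$. For a positive definite operator $K$ on $M_m$ it reads
\begin{equation}\label{eq:var}
\langle N,K^{-1}N\rangle=\max_W\big\{2\operatorname{Re}\langle W,N\rangle-\langle W,KW\rangle\big\},
\end{equation}
as one sees by completing the square. It gives the following theorem.

\begin{thm}\label{thm:key}
Let $\Phi$ be a channel and let $\rho,\sigma,\tau>0$. Suppose that $1\le\a\le\frac32$, or that $1\le\a<2$, $\Phi$ is unital and $\tau$ is a multiple of $I$. Then
\[
G_\a(\Phi(\rho),\Phi(\sigma);\Phi(\tau))\le G_\a(\rho,\sigma;\tau).
\]
\end{thm}

\begin{proof}
Put $s=2-\a$, $\theta=1-\frac1\a$, $A=\tau^\theta$ and $C=L_AR_A$. For $\zeta>0$ let $X=A^{-1/2}\zeta A^{-1/2}$ and
\[
J(\zeta,\tau)=C^{1/2}M(L_X,R_X)C^{1/2},\qquad M(x,y)=\frac{x-y}{f_\a'(x)-f_\a'(y)} .
\]
The second derivative of $\Tr f_\a$ at $X$ in a Hermitian direction $Y$ equals $\langle Y,M(L_X,R_X)^{-1}Y\rangle$. With $N=\rho-\sigma$, Taylor's formula therefore gives
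\[
G_\a(\rho,\sigma;\tau)=\int_0^1(1-u)\,\big\langle N,J(\sigma+uN,\tau)^{-1}N\big\rangle\,du .
\]
So it suffices to show that $\langle N,J(\zeta,\tau)^{-1}N\rangle$ does not increase when $\Phi$ is applied to $N$, $\zeta$ and $\tau$.

Call a positive definite operator $K(\zeta,\tau)$, given by the same formula on the input and on the output, \emph{admissible} if
\[
\Phi K(\zeta,\tau)\Phi^*\le K':=K(\Phi(\zeta),\Phi(\tau)).
\]
For admissible $K$, two applications of \eqref{eq:var} give
\begin{equation}\label{eq:adm}
\begin{split}
\langle\Phi N,K'^{-1}\Phi N\rangle
&\le\max_W\big\{2\operatorname{Re}\langle\Phi^*W,N\rangle-\langle\Phi^*W,K\Phi^*W\rangle\big\}\\
&\le\langle N,K^{-1}N\rangle .
\end{split}
\end{equation}
The operators $L_\zeta,R_\zeta,L_\tau,R_\tau$ are admissible by the Schwarz inequality for the unital completely positive map $\Phi^*$. For example,
\[
\Tr\zeta\,\Phi^*(W)\Phi^*(W)^*\le\Tr\zeta\,\Phi^*(WW^*)=\langle W,L_{\Phi(\zeta)}W\rangle .
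\]
By Lemma \ref{lem:means}(1), an operator mean of admissible operators is admissible. In particular so are $L_\tau^\theta R_\tau^{1-\theta}$ and $L_\tau^{1-\theta}R_\tau^\theta$. This is Lieb's concavity theorem in its monotone form.

Suppose that $\a\le\frac32$. Then $a=1/s\in[1,2]$ and $M(x,y)=x^s\,\mathsf m_a(y^s/x^s)$. By the equality case of Lemma \ref{lem:means}(1),
\[
J=\big(C^{1/2}L_X^sC^{1/2}\big)\,\mathsf m_a\,\big(C^{1/2}R_X^sC^{1/2}\big).
\]
Left and right multiplications commute, and $(1-\theta)(1-s)=\theta$. Hence
\begin{align*}
C^{1/2}L_X^sC^{1/2}&=L_{A\#_s\zeta}\,R_\tau^\theta=\big(L_\tau^\theta R_\tau^{1-\theta}\big)\#_sL_\zeta,\\
C^{1/2}R_X^sC^{1/2}&=R_{A\#_s\zeta}\,L_\tau^\theta=\big(L_\tau^{1-\theta}R_\tau^\theta\big)\#_sR_\zeta .
\end{align*}
Both operators are admissible. By Lemma \ref{lem:means}(2) so is $J$, and \eqref{eq:adm} applies.

In the unital case we may assume $\tau=I$, by scaling. Then the identity operator $L_\tau$ is admissible, and
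\[
J^{-1}=\int_0^1\big[L_\tau\#_s\big(uL_\zeta+(1-u)R_\zeta\big)\big]^{-1}du .
\]
The operator in brackets is admissible, so \eqref{eq:adm} applies for each $u$.
\end{proof}

\begin{rem}
Applying Theorem \ref{thm:key} to a partial trace of block diagonal matrices shows that $G_\a$ is jointly convex in all three variables for $1\le\a\le\frac32$. For $\sigma=\tau$ the theorem is data processing for the sandwiched divergence \cite{FL13}. For $\tau=I$, joint convexity in $(\rho,\sigma)$ is known \cite{CT14,PV15}. The use of operator means to compare quadratic forms under channels comes from the theory of monotone metrics \cite{Pet96}.
\end{rem}

The main results now follow in three steps.

\smallskip
\textbf{Step 1:} We remove the second channel. This reduces the results of the introduction to the following theorem.

\begin{thm}\label{thm:ce}
Let $E$ be a trace preserving conditional expectation of index $k\ge2$, and let $-\frac1{k-1}\le\la\le1$. For $X\ge0$ put $X_\la=\la X+(1-\la)EX$. Then $X_\la\ge0$, and
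\begin{enumerate}
\item $\Ent_\a^E(X_\la)\le\eta_{k,\a}(\la)\Ent^E_\a(X)$ for $1\le\a<2$;
\item $\Ent_1^E(X_\la)\le c\Ent_1^E(X)+\Gamma_k(\la,c)\Tr X$ for $c\ge0$.
\end{enumerate}
For every such $E$, the constants $\eta_{k,\a}(\la)$ and $\Gamma_k(\la,c)$ are optimal.
\end{thm}

\begin{proof}[Proof of Theorems \ref{thm:lin} and \ref{thm:mgl} given Theorem \ref{thm:ce}]
The inputs $\xi_{d,\gamma}\otimes\tau$ and $\pi_d\otimes\rho$ give the lower bound in Theorem \ref{thm:lin}. The inputs $\xi_{d,\gamma}\otimes\rho$ give the lower bound in Theorem \ref{thm:mgl}.

We prove the two upper bounds together. For Theorem \ref{thm:lin} take
\[
\omega=\Phi(\tau),\qquad c=\max\{\eta_{d,\a}(\la),\eta_\a(\Phi,\tau)\},\qquad\Gamma=\Lambda=0.
\]
For Theorem \ref{thm:mgl} take $\a=1$, $\Gamma=\Gamma_d(\la,c)$ and $\Lambda=\Lambda_c(\Phi;\tau,\omega)$. In both cases we must show that every bipartite state $\rho>0$ satisfies
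\begin{equation}\label{eq:goal}
H_\a\big((\Delta_\la\otimes\Phi)(\rho)\,\|\,\pi_d\otimes\omega\big)\le c\,H_\a(\rho\|\pi_d\otimes\tau)+\Gamma+\Lambda .
\end{equation}

Apply Proposition \ref{prop:king} to the first marginal $\rho_A$ of $\rho$. The function $H_\a(\,\cdot\,\|\pi_d\otimes\omega)$ is convex and invariant under unitaries on the first factor. So it suffices to prove \eqref{eq:goal} with $\Delta_\la$ replaced by $\la\,\id+(1-\la)P$, where $P$ is the pinching in a basis $(v_j)$ and $P(\rho_A)=\pi_d$.

Let $E=P\otimes\id$, which has index $d$, and let $\Psi=\id\otimes\Phi$. Since $P(\rho_A)=\pi_d$, we have $E\rho=\frac1d\sum_jv_jv_j^*\otimes\rho_j$ with states $\rho_j$. The output state is now $\Psi(\rho_\la)$, and its pinching is $\Psi(E\rho)$. By \eqref{eq:pyth},
\begin{align*}
H_\a(\rho\|\pi_d\otimes\tau)&=G_\a(\rho,E\rho;\pi_d\otimes\tau)+\frac1d\sum_jH_\a(\rho_j\|\tau),\\
H_\a(\Psi(\rho_\la)\|\pi_d\otimes\omega)&=G_\a(\Psi(\rho_\la),\Psi(E\rho);\pi_d\otimes\omega)+\frac1d\sum_jH_\a(\Phi(\rho_j)\|\omega).
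\end{align*}
By the choice of $c$ and $\Lambda$, we have $H_\a(\Phi(\rho_j)\|\omega)\le cH_\a(\rho_j\|\tau)+\Lambda$ for each $j$. Moreover,
\begin{align*}
G_\a(\Psi(\rho_\la),\Psi(E\rho);\pi_d\otimes\omega)
&\le G_\a(\rho_\la,E\rho;\pi_d\otimes\tau)\\
&\le c\,G_\a(\rho,E\rho;\pi_d\otimes\tau)+\Gamma .
\end{align*}
The first inequality is Theorem \ref{thm:key}, which applies because either $\omega=\Phi(\tau)$ or $\a=1$. The second is \eqref{eq:pyth} combined with Theorem \ref{thm:ce} for $X=Z\rho Z$, where $Z=(\pi_d\otimes\tau)^{\frac{1-\a}{2\a}}\in\cN$. Adding these bounds proves \eqref{eq:goal}.

The statement on tensor powers in Theorem \ref{thm:lin} follows by induction, starting from a one-dimensional second factor. In the same way, $\Lambda_c(\Delta_\la^{\otimes n};\pi_d^{\otimes n},\pi_d^{\otimes n})=n\Gamma_d(\la,c)$. Thus every line of slope $c\ge0$ lying below the curve $(S(\xi_{d,\gamma}),S(\xi_{d,\la\gamma}))$ also lies below the point $\frac1n(S(\rho),S(\Delta_\la^{\otimes n}(\rho)))$. This curve is the graph of a continuous nondecreasing function, so $g$ is the supremum of such lines. This gives \eqref{eq:mgl}. Each point of the graph of $g$ is a convex combination of two points of the curve. It is approached by tensor products of the two corresponding states in suitable proportions.
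\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate} given Theorem \ref{thm:ce}]
By Theorems \ref{thm:lin} and \ref{thm:ce}(1), we seek the largest $\kappa$ such that $\eta_{k,1}(e^{-t})\le e^{-\kappa t}$ for all $t\ge0$, with $k=d$ in case (1). Write $\chi=\chi_{k,1}$. The condition says that $\gamma^{-\kappa}\chi(\gamma)$ is nondecreasing on $(0,1]$, that is, $\kappa\chi(\gamma)\le\gamma\chi'(\gamma)$ on $(0,1)$. Now
\[
\gamma\chi'(\gamma)=\Tr(\xi_{k,\gamma}-\pi_k)\log\xi_{k,\gamma}=D(\xi_{k,\gamma}\|\pi_k)+D(\pi_k\|\xi_{k,\gamma}).
\]
The substitution $x=(1+(k-1)\gamma)/k$ gives the value $\kappa_k$. For the last assertion, note that $\Delta_0\otimes\id_{M_m}$ has index $d^2$ for $m\ge d$, and that smaller reference systems embed in larger ones.
\end{proof}

\textbf{Step 2:} We reduce Theorem \ref{thm:ce} to a statement about a measure on an interval. Fix $1\le\a<2$ and put $\ell=k-1$. Let
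\[
\varphi(r)=f_\a(1+r)-f_\a(1)-f_\a'(1)r,\qquad\text{so that}\qquad k\,\chi_{k,\a}(x)=\varphi(\ell x)+\ell\,\varphi(-x).
\]
For a function $q$ of one variable and for $y>0$, write
\[
\widehat q(r)=\int_0^\infty t^{\a-1}q\Big(\frac r{1+t}\Big)dt,\qquad e_y(r)=(r-y)_+ .
\]

\begin{prop}\label{prop:measure}
Let $E$ have index $k\ge2$. Let $X>0$, $B=EX$ and $N=X-B$. Then $-B\le N\le\ell B$, and there is a positive measure $\nu$ on $[-1,\ell]$ such that
\begin{enumerate}
\item $\int d\nu=\Tr B^\a$ and $\int r\,d\nu(r)=0$;
\item $\Ent_\a^E(B+uN)=\int\varphi(ur)\,d\nu(r)$ for $-\frac1\ell\le u\le1$;
\item $\int\widehat{e_{\ell y}}(r)\,d\nu(r)\le\int\widehat{e_y}(-r)\,d\nu(r)$ for every $y>0$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:ce} given Proposition \ref{prop:measure}]
For optimality, take $v$ and $\Pi$ from \eqref{eq:flat} and let $X=\gamma vv^*+(1-\gamma)\Pi/k$. On the range of $\Pi$, the pair $(X_\la,EX)$ is unitarily equivalent to $(\xi_{k,\la\gamma},\pi_k)$. Hence $\Ent^E_\a(X_\la)=k^{1-\a}\chi_{k,\a}(\la\gamma)$, and the constants cannot be lowered.

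To prove the inequalities we may assume $X>0$. The positivity of $X_\la$ follows from $-B\le N\le\ell B$. For $c\ge0$ let
\[
\psi(r)=\varphi(\la r)-c\,\varphi(r),\qquad \Gamma=\max_{0\le x\le1}\frac{\psi(\ell x)+\ell\,\psi(-x)}k\ge0 .
\]
In part (1) we take $c=\eta_{k,\a}(\la)$, so that $\Gamma=0$. In part (2) we have $\a=1$ and $\Gamma=\Gamma_k(\la,c)$. By Proposition \ref{prop:measure}(1) and (2), it suffices to prove that
\begin{equation}\label{eq:scalar}
\int(\psi-\Gamma)\,d\nu\le0\qquad\text{if $\Gamma=0$ or $\a=1$.}
\end{equation}

Let $\nu_+$ be the image of $\nu|_{(0,\ell]}$ under $r\mapsto r/\ell$, and let $\nu_-$ be the image of $\nu|_{[-1,0)}$ under $r\mapsto-r$. Both are measures on $(0,1]$. Let $\mathcal K$ be the set of bounded functions on $[0,1]$ of the form
\[
\Theta(x)=\beta x+\widehat q(x),\qquad\beta\in\R,\quad q\text{ convex on }[0,1),\quad q(0)=q'(0+)=0 .
\]
We claim that
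\begin{equation}\label{eq:fold}
\ell\int\Theta\,d\nu_+\le\int\Theta\,d\nu_-\qquad\text{for all }\Theta\in\mathcal K .
\end{equation}
For $\Theta(x)=\beta x$ equality holds, because $\nu$ has mean zero. For $\Theta=\widehat{e_y}$ this is Proposition \ref{prop:measure}(3), because $\widehat{e_{\ell y}}(\ell x)=\ell\,\widehat{e_y}(x)$. Since $q=\int e_y\,dq'(y)$ with $dq'\ge0$, Tonelli's theorem gives the claim.

On $[0,1]$ define
\[
V(x)=\frac{\psi(\ell x)-\Gamma}\ell,\qquad U(x)=\Gamma-\psi(-x).
\]
The definition of $\Gamma$ gives $V\le U$. It is enough to find $\Theta\in\mathcal K$ with $V\le\Theta\le U$, for then \eqref{eq:fold} yields
\[
\int(\psi-\Gamma)\,d\nu=\ell\int V\,d\nu_+-\int U\,d\nu_--\Gamma\,\nu(\{0\})\le0 .
\]

Let $h_1(r)=r-\log(1+r)$ and $h(r)=h_1(\la r)-c\,h_1(r)$. With $b_\a=\int_0^\infty t^{\a-1}(1+t)^{-2}dt$, we have
\[
(\widehat{h_1})''(r)=\int_0^\infty\frac{t^{\a-1}\,dt}{(1+t+r)^2}=b_\a(1+r)^{\a-2}=b_\a\varphi''(r).
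\]
Both $\widehat{h_1}$ and $\varphi$ vanish at $0$ together with their first derivatives. Hence $\widehat{h_1}=b_\a\varphi$ and $\widehat h=b_\a\psi$. Moreover, on $(-1,\ell)$,
\begin{equation}\label{eq:sign}
h''(r)=\frac{w(r)^2-c}{(1+r)^2},\qquad\text{where}\quad w(r)=\frac{|\la|(1+r)}{1+\la r}.
\end{equation}
The function $w$ is nonnegative and nondecreasing, and $w(0)=|\la|$.

\smallskip
\emph{The case $\Gamma=0$.} Since $\psi(r)=\frac12(\la^2-c)r^2+O(r^3)$, we must have $c\ge\la^2$. By \eqref{eq:sign}, the function $q(x)=-h(-x)/b_\a$ is convex on $[0,1)$. Hence $\Theta=U=\widehat q$ belongs to $\mathcal K$.

\smallskip
\emph{The case $\Gamma>0$ and $\a=1$.} Here
\begin{equation}\label{eq:sign2}
\psi''(r)=\frac{|\la|\,w(r)-c}{1+r},\qquad r\,\psi''(r)=h'(r).
\end{equation}
As $U(0)>0$, the function $U(x)/x$ attains its minimum $\beta$ over $(0,1]$ at some point $x_0$. Define
\[
\Theta(x)=\beta x\ \text{ on }[0,x_0],\qquad\Theta(x)=U(x)\ \text{ on }[x_0,1].
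\]
Then $\Theta\le U$ on $[0,1]$, and $V\le\Theta$ on $[x_0,1]$.

We next check that $V(x)\le\beta x$ on $[0,x_0]$. By \eqref{eq:sign2}, there is $x_1\in[0,1]$ such that $V$ is concave on $[0,x_1]$ and convex on $[x_1,1]$. Also $V(0)<0$ and $V'(0)=0$. If $c\le\la^2$, we can take $x_1=0$. If $c>\la^2$, then $U$ is convex with $U'(0)=0$, so $U>0$ and $\beta>0$, while $V\le V(0)<0$ on $[0,x_1]$. In either case $V(x)\le\beta x$ on $[0,x_1]$. If $x_1<x_0$, convexity and the bound $V(x_0)\le U(x_0)=\beta x_0$ extend this to $[x_1,x_0]$.

It remains to show that $\Theta\in\mathcal K$. This is clear if $x_0=1$. If $x_0<1$, then $x_0$ is an interior minimum of $U(x)-\beta x$, so $U'(x_0)=\beta$ and $U''(x_0)\ge0$. Consider
\[
p(x)=xU''(x)=h'(-x).
\]
We have $p(0)=0$. By \eqref{eq:sign}, $p'$ is negative on an initial subinterval of $[0,1)$, possibly empty, and nonnegative after it. Since $p(x_0)\ge0$, the point $x_0$ lies beyond that subinterval. So $p$ is nonnegative and nondecreasing on $[x_0,1)$. Define $q=0$ on $[0,x_0]$ and $q(x)=\int_{x_0}^xp$ for $x>x_0$. Then $q$ is convex. For $\a=1$ we have $\widehat q(x)=x\int_0^xq(y)y^{-2}dy$. Thus $\widehat q$ is $C^1$, vanishes on $[0,x_0]$, and satisfies $(\widehat q\,)''(x)=q'(x)/x=U''(x)$ on $(x_0,1)$. Therefore $\Theta(x)=\beta x+\widehat q(x)$ on $[0,1)$, and also at $x=1$ by monotone convergence. This proves \eqref{eq:scalar}.
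\end{proof}

\textbf{Step 3:} Finally we reduce Proposition \ref{prop:measure} to an inequality for one matrix. It belongs to the family of Hoffman's eigenvalue bound for the chromatic number \cite{Hof70}; compare \cite{WE13}.

\begin{lem}\label{lem:one}
Let $E$ have index $k=\ell+1$, and let $Y$ be Hermitian with $EY=0$. Then for every $y>0$,
\[
\Tr(Y-\ell y)_+\le\Tr(-Y-y)_+ .
\]
\end{lem}

\begin{proof}
We use the variational formula $\Tr T_+=\max_Q\Tr QT$, where $Q$ runs over projections. Let $P$ be a maximizer for $T=Y-\ell y$, and let $\Pi\in\cN$ be the support projection of $EP$. Since $\Tr(I-\Pi)P=\Tr(I-\Pi)EP=0$, we have $P\le\Pi$. So $Q=\Pi-P$ is a projection, and $\Tr Q\le\ell\Tr P$ by \eqref{eq:rank}. Also $\Tr\Pi Y=\Tr\Pi\,EY=0$. Hence
\[
\Tr(Y-\ell y)_+=\Tr PY-\ell y\Tr P\le\Tr Q(-Y-y)\le\Tr(-Y-y)_+ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:measure}]
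For $t\ge0$ put
\[
Y_t=Z_tNZ_t,\qquad Z_t=(B+t)^{-1/2}\in\cN .
\]
Then $EY_t=0$. Since $X\ge0$, we have $Y_0\ge-I$. Lemma \ref{lem:one} with $y=1$ now gives $Y_0\le\ell I$. Thus $-B\le N\le\ell B$.

Let $\mu$ be the measure of Lemma \ref{lem:hein}, with any mass at the origin discarded. As $(-B-N)_+=(N-\ell B)_+=0$, it is concentrated on the set where $a>0$ and $-a\le b\le\ell a$. Let $\nu$ be the image of $\a(\a+1)a^\a\,d\mu(a,b)$ under $(a,b)\mapsto b/a$. Then
\begin{equation}\label{eq:nu}
\Tr(xB+yN)_+^\a=\int(x+yr)_+^\a\,d\nu(r)\qquad\text{for all }x,y\in\R .
\end{equation}

(1) Evaluate \eqref{eq:nu} and its derivative in $y$ at $(x,y)=(1,0)$, and use $\Tr B^{\a-1}N=0$.

(2) For $\a>1$ this follows from \eqref{eq:nu} and (1). For $\a=1$, differentiate the identity
\[
\Tr(B+uN)^\beta=\beta(\beta+1)\int a^\beta(1+ub/a)^\beta\,d\mu(a,b)
\]
at $\beta=1$. Dominated convergence applies, since $\int a^\beta d\mu<\infty$ for every $\beta>0$. We obtain
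\[
\Tr f_1(B+uN)=c_0+c_1u+\int\varphi(ur)\,d\nu(r),
\]
where $c_0$ and $c_1$ do not depend on $u$. The value and the derivative at $u=0$ give $c_0=\Tr f_1(B)$ and $c_1=\Tr f_1'(B)N=0$.

(3) Fix $s>0$ and a sign. By Sylvester's law of inertia, the number $n_\pm(t,s)$ of eigenvalues of $\pm Y_t$ exceeding $s$ equals the number of eigenvalues of $\pm N-sB$ exceeding $st$. Together with \eqref{eq:nu}, this gives
\begin{align*}
\int_0^\infty t^{\a-1}n_\pm(t,s)\,dt
&=\frac{\Tr(\pm N-sB)_+^\a}{\a s^\a}=\int\frac{(\pm r-s)_+^\a}{\a s^\a}\,d\nu(r)\\
&=\int\!\!\int_0^\infty t^{\a-1}\,\mathbf 1\Big\{\frac{\pm r}{1+t}>s\Big\}\,dt\,d\nu(r).
\end{align*}
Integrating over $s\in(y,\infty)$, we find that for every $y>0$,
\[
\int_0^\infty t^{\a-1}\Tr(\pm Y_t-y)_+\,dt=\int\widehat{e_y}(\pm r)\,d\nu(r).
\]
Now apply Lemma \ref{lem:one} to each $Y_t$ and integrate against $t^{\a-1}dt$.
\end{proof}

\begin{rem}
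For $\a=1$, the representation in Proposition \ref{prop:measure}(2) is known. It is a form of Frenkel's integral formula \cite{Fre23}; see \cite{Sch26} for the relation between relative entropy and Hein\"avaara's measure. What we add is the constraint (3). For a pinching into two blocks this constraint holds with equality, by symmetry: a unitary commuting with $B$ conjugates $N$ to $-N$. No such symmetry is available for three or more blocks.
\end{rem}

\begin{rem}
Two extensions are not obtained here. We do not know whether Theorem \ref{thm:key}, and with it Theorem \ref{thm:lin}, holds for arbitrary $\Phi$ and $\tau$ when $\frac32<\a<2$. Our proof stops at $\frac32$ because $\mathsf m_a$ is not operator monotone for $a>2$. Also, the first factor in our theorems depolarizes towards the maximally mixed state. For a general fixed state one would need a substitute for Proposition \ref{prop:king}.
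\end{rem}

\begin{thebibliography}{DGOYZ26}

\bibitem[And79]{And79} T. Ando, \emph{Concavity of certain maps on positive definite matrices and applications to Hadamard products}, Linear Algebra Appl. 26 (1979), 203--241.

\bibitem[BDR20]{BDR20} S. Beigi, N. Datta and C. Rouz\'e, \emph{Quantum reverse hypercontractivity: its tensorization and application to strong converses}, Comm. Math. Phys. 376 (2020), 753--794.

\bibitem[BM26]{BM26} S. Beigi and H. Mehrabi, \emph{From qubit tensorization to Gaussian optimizers in bosonic systems}, arXiv:2610.28902.

\bibitem[CL08]{CL08} E. A. Carlen and E. H. Lieb, \emph{A Minkowski type trace inequality and strong subadditivity of quantum entropy II: convexity and concavity}, Lett. Math. Phys. 83 (2008), 107--126.

\bibitem[CLu19]{CLu19} Y. Cao and J. Lu, \emph{Tensorization of the strong data processing inequality for quantum chi-square divergences}, Quantum 3 (2019), 199.

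\bibitem[CT14]{CT14} R. Y. Chen and J. A. Tropp, \emph{Subadditivity of matrix $\varphi$-entropy and concentration of random matrices}, Electron. J. Probab. 19 (2014), no. 27.

\bibitem[DGOYZ26]{DGOYZ26} Y. Dong, L. Gao, F. Ou, P. Yao and H. Zhou, \emph{Dimension-free approximate tensorization of quantum hypercontractivity for qudit depolarizing semigroups}, arXiv:2606.17729.

\bibitem[FL13]{FL13} R. L. Frank and E. H. Lieb, \emph{Monotonicity of a relative R\'enyi entropy}, J. Math. Phys. 54 (2013), 122201.

\bibitem[Fre23]{Fre23} P. E. Frenkel, \emph{Integral formula for quantum relative entropy implies data processing inequality}, Quantum 7 (2023), 1102.

\bibitem[Fur08]{Fur08} T. Furuta, \emph{Concrete examples of operator monotone functions obtained by an elementary method without appealing to L\"owner integral representation}, Linear Algebra Appl. 429 (2008), 972--980.

\bibitem[GR22]{GR22} L. Gao and C. Rouz\'e, \emph{Complete entropic inequalities for quantum Markov chains}, Arch. Ration. Mech. Anal. 245 (2022), 183--238.

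\bibitem[Hei25]{Hei25} O. Hein\"avaara, \emph{Tracial joint spectral measures}, Invent. Math. 239 (2025); arXiv:2310.03227.

\bibitem[HK99]{HK99} F. Hiai and H. Kosaki, \emph{Means for matrices and comparison of their norms}, Indiana Univ. Math. J. 48 (1999), 899--936.

\bibitem[Hof70]{Hof70} A. J. Hoffman, \emph{On eigenvalues and colorings of graphs}, in Graph Theory and its Applications, Academic Press, 1970, 79--91.

\bibitem[HRF22]{HRF22} C. Hirche, C. Rouz\'e and D. Stilck Fran\c ca, \emph{On contraction coefficients, partial orders and approximation of capacities for quantum channels}, Quantum 6 (2022), 862.

\bibitem[KA80]{KA80} F. Kubo and T. Ando, \emph{Means of positive linear operators}, Math. Ann. 246 (1980), 205--224.

\bibitem[Kin03]{Kin03} C. King, \emph{The capacity of the quantum depolarizing channel}, IEEE Trans. Inform. Theory 49 (2003), 221--229.

\bibitem[Kin14]{Kin14} C. King, \emph{Hypercontractivity for semigroups of unital qubit channels}, Comm. Math. Phys. 328 (2014), 285--301.

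\bibitem[KT13]{KT13} M. J. Kastoryano and K. Temme, \emph{Quantum logarithmic Sobolev inequalities and rapid mixing}, J. Math. Phys. 54 (2013), 052202.

\bibitem[Lie73]{Lie73} E. H. Lieb, \emph{Convex trace functions and the Wigner--Yanase--Dyson conjecture}, Adv. Math. 11 (1973), 267--288.

\bibitem[LL23]{LL23} B. Li and J. Lu, \emph{Interpolation between modified logarithmic Sobolev and Poincar\'e inequalities for quantum Markovian dynamics}, J. Stat. Phys. 190 (2023), 161.

\bibitem[MDSFT13]{MDSFT13} M. M\"uller-Lennert, F. Dupuis, O. Szehr, S. Fehr and M. Tomamichel, \emph{On quantum R\'enyi entropies: a new generalization and some properties}, J. Math. Phys. 54 (2013), 122203.

\bibitem[MFW16]{MFW16} A. M\"uller-Hermes, D. Stilck Fran\c ca and M. M. Wolf, \emph{Relative entropy convergence for depolarizing channels}, J. Math. Phys. 57 (2016), 022202.

\bibitem[MO10]{MO10} A. Montanaro and T. J. Osborne, \emph{Quantum boolean functions}, Chicago J. Theoret. Comput. Sci. (2010), Article 1.

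\bibitem[Pet96]{Pet96} D. Petz, \emph{Monotone metrics on matrix spaces}, Linear Algebra Appl. 244 (1996), 81--96.

\bibitem[PP86]{PP86} M. Pimsner and S. Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. (4) 19 (1986), 57--106.

\bibitem[PV15]{PV15} J. Pitrik and D. Virosztek, \emph{On the joint convexity of the Bregman divergence of matrices}, Lett. Math. Phys. 105 (2015), 675--692.

\bibitem[Rag16]{Rag16} M. Raginsky, \emph{Strong data processing inequalities and $\Phi$-Sobolev inequalities for discrete channels}, IEEE Trans. Inform. Theory 62 (2016), 3355--3389.

\bibitem[Sch26]{Sch26} L. Schmitt, \emph{Relative entropy representations via tracial joint spectral measures}, arXiv:2609.12547.

\bibitem[WE13]{WE13} P. Wocjan and C. Elphick, \emph{New spectral bounds on the chromatic number encompassing all eigenvalues of the adjacency matrix}, Electron. J. Combin. 20 (2013), no. 3, P39.

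\bibitem[WW75]{WW75} H. S. Witsenhausen and A. D. Wyner, \emph{A conditional entropy bound for a pair of discrete random variables}, IEEE Trans. Inform. Theory 21 (1975), 493--501.

\bibitem[WWY14]{WWY14} M. M. Wilde, A. Winter and D. Yang, \emph{Strong converse for the classical capacity of entanglement-breaking and Hadamard channels via a sandwiched R\'enyi relative entropy}, Comm. Math. Phys. 331 (2014), 593--622.

\bibitem[WZ73]{WZ73} A. D. Wyner and J. Ziv, \emph{A theorem on the entropy of certain binary sequences and applications I}, IEEE Trans. Inform. Theory 19 (1973), 769--772.

\bibitem[Zha20]{Zha20} H. Zhang, \emph{From Wigner--Yanase--Dyson conjecture to Carlen--Frank--Lieb conjecture}, Adv. Math. 365 (2020), 107053.

\end{thebibliography}

\end{document}
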